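\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\def\R{\mathbb R}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\cF{\mathscr F}
\def\cL{\mathscr L}
\def\cR{\mathcal R}
\def\cT{\mathcal T}
\def\eps{\varepsilon}
\def\vt{\vartheta}
\def\sa{\mathsf a}
\def\sbb{\mathsf b}
\def\dv{\operatorname{div}}
\def\norm#1{\|#1\|}

\title{The critical exponent for strict separation\\ in the stochastic Cahn-Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the stochastic Cahn-Hilliard equation in a cube of dimension $N\le3$, with a double-well potential on $(-1,1)$ whose derivative blows up like the power $-p$ of the distance from the pure phases. The noise preserves the mass, need not vanish at the pure phases, and may be rough. Let $\alpha\in(0,1]$ be the H\"older exponent that it produces in the linear equation. For $p>2/\alpha-1$ we prove that there is a unique global solution, with no reflection term, which separates from the pure phases instantaneously. For $p<2/\alpha-1$ and cylindrical noise of regularity $\alpha$, the pure phases are hit with positive probability. In particular, the critical exponent for space-time white noise is $1$ in two dimensions and $3$ in three dimensions. The separation estimate is pathwise and uses neither a comparison principle nor an invariant measure.
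\end{abstract}

\section{Introduction}

The Cahn-Hilliard equation \cite{CH} models the unmixing of a binary alloy. With the random forcing proposed by Cook \cite{Cook}, it takes the form
\begin{align}
 du-\Delta w\,dt=B\,dW\qquad&\text{in }(0,T)\times D,\label{eq1}\\
 w=-\Delta u+\beta(u)+\pi(u)+g\qquad&\text{in }(0,T)\times D,\label{eq2}\\
 \partial_{\bf n}u=\partial_{\bf n}w=0\qquad&\text{on }(0,T)\times\partial D,\label{eq3}\\
 u(0)=u_0\qquad&\text{in }D.\label{eq4}
\end{align}
Here $u$ is the relative concentration, $w$ the chemical potential, $g$ a source and $W$ a cylindrical Wiener process. The derivative of the double-well potential is split into an increasing part $\beta$ and a Lipschitz part $\pi$. Since $u=\pm1$ are the pure phases, one takes $\beta$ defined on $(-1,1)$ and unbounded at the endpoints. The basic regularity question is whether this singularity keeps $u$ at a positive distance from $\pm1$. This is known as \emph{strict separation}. When it holds, the nonlinearity is Lipschitz along the solution.

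Without noise, strict separation is known for the logarithmic potential when $N\le2$, and for sufficiently strong power singularities when $N=3$: see \cite{MZ,LP,GGG}.

With noise, even existence is delicate. Polynomial potentials were treated in \cite{DD,CW}. Scarpa \cite{Sc1} removed all growth conditions on $\beta$, but required $\beta$ to be defined on the whole real line, and observed that this restriction appears essential in the stochastic case. For potentials on a bounded interval, two routes have been followed. One is to use state-dependent noise adapted to the constraint \cite{Sc2,DGS,BM}; for such noise, separation was proved for Allen-Cahn equations in \cite{BOS}. The other, available for $N=1$, is to add reflection measures \cite{DZ,Go,DG}. The closest result to ours is due to Gouden\`ege \cite{Go}. For $N=1$, conservative white noise and the one-sided nonlinearity $u^{-p}$, he used the explicit Gibbs measure to show that the reflection vanishes exactly when $p\ge3$. For the one-dimensional stochastic heat equation, $3$ is the critical exponent for hitting zero, by the work of Mueller and Pardoux \cite{Mu,MP}; see also \cite{DMZ}. That theory rests on comparison arguments.

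We determine the critical exponent for \eqref{eq1}--\eqref{eq4} in dimensions $N\le3$, where there is no comparison principle and, in general, no explicit invariant measure. Suppose that $|\beta(r)|$ behaves like $(1-|r|)^{-p}$, and that the solution of the linear equation is almost $\alpha$-H\"older in space, with $\alpha\in(0,1]$. We prove well-posedness and strict separation for
\[
 p>\frac2\alpha-1,
\]
and we show that this exponent cannot be lowered for any $N$ and $\alpha$. Thus the restriction in \cite{Sc1} on the domain of $\beta$ can be removed above this threshold, even for space-time white noise. To our knowledge, these are the first separation results for the Cahn-Hilliard equation with additive noise in two or three dimensions.

The proof follows the solution down a finite sequence of space-time cylinders, whose shape depends on the size of $\beta(u)$, as in the method of intrinsic scaling \cite{DiB}. On each cylinder we localize the variational inequality of the $H^{-1}$ gradient flow. The resulting bounds are local, perturbed versions of the smoothing effect of Br\'ezis \cite{Br} and of the half-derivative time regularity of Savar\'e \cite{Sa}. The main obstacle is a commutator containing the chemical potential, which monotonicity does not control. We choose the cylinders slightly too short in time for the solution to react. Then $\beta(u)$ is almost constant in time in $L^1$, and the commutator can be estimated as a Young-type integral.

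Section~\ref{s:main} contains the assumptions and the statements. Section~\ref{s:add} proves the separation estimate and treats additive noise. Section~\ref{s:mult} deals with multiplicative noise, and Section~\ref{s:hit} with exponents below the threshold.

\section{Assumptions and main results}\label{s:main}

\subsection{Notation, setting and assumptions}

Let $D=(0,1)^N$ with $N\le3$. We identify functions on $D$ with their even, $2$-periodic extensions to $\R^N$; this encodes \eqref{eq3}. We write $y_D$ for the mean of $y$, $H_0$ for the functions in $L^2(D)$ with zero mean, $V_1=H^1(D)$, and $\norm y_*=\norm{\nabla\Delta^{-1}y}_{L^2(D)}$ when $y_D=0$. Time increments are denoted by $y_{st}=y(t)-y(s)$. The symbol $\lesssim$ means inequality up to a constant.

We assume that $\beta\in C^1(-1,1)$, $\beta(0)=0$, and that for some $p,c,C>0$
\begin{equation}\label{beta}
 c(1-|r|)^{-p-1}\le\beta'(r)\le C(1-|r|)^{-p-1},\qquad|r|<1.
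\end{equation}
An example is $\beta(r)=r(1-r^2)^{-p}$. The function $\pi$ is Lipschitz on $[-1,1]$ with constant $C_\pi$. The data satisfy, with fixed constants $C_g$ and $m_*<1$,
\begin{equation}\label{data}
 |g|\le C_g,\qquad|u_0|\le1,\qquad|(u_0)_D|\le m_*.
\end{equation}
In the stochastic statements, $(\Omega,\cF,(\cF_t),\P)$ satisfies the usual conditions, $W$ is a cylindrical Wiener process on a separable Hilbert space $U$ with orthonormal basis $(e_j)$, $g$ is progressively measurable and $u_0$ is $\cF_0$-measurable.

Let $S_l$, $l\ge0$, be smooth radial Littlewood-Paley blocks at frequency $2^l$, whose sum is the identity on distributions with zero mean. Fix $\alpha\in(0,1]$. A path $M$ on $[0,T]$ of distributions with zero mean is \emph{$\alpha$-admissible} if $M(0)=0$ and, for all large integers $i$,
\[
 \norm M_i:=\sup_{l}\,\sup_{s\ne t}\,2^{-l(2-\alpha+1/i)}\,\frac{\norm{S_lM_{st}}_\infty}{|t-s|^{1/2-1/i}}<\infty.
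\]
For a linear map $B$ from $U$ to the distributions with zero mean, set
\[
 |B|_\alpha^2:=\sup_l\,\sup_x\,2^{-2l(2-\alpha)}\sum_j|S_lBe_j(x)|^2.
\]

\begin{rmk}\label{ex}
By Bernstein's inequalities, $|B|_\alpha$ is finite in the following cases.
\begin{itemize}
\item $\alpha=1$, if $B\in\cL_2(U,V_1\cap H_0)$. The same holds if $Be_j=\sigma_j-(\sigma_j)_D$ or $Be_j=\dv\sigma_j$, with $\sum_j|\sigma_j|^2$ bounded.
\item $\alpha=\min\{1,2-N/2\}$, if $B:U\to H_0$ is bounded. This covers space-time white noise with its mean removed.
\item Any $\alpha$, for the cylindrical noise $B_\alpha:=(-\Delta)^{(4-N-2\alpha)/4}$ on $U=H_0$.
\end{itemize}
\end{rmk}

\subsection{Concept of solution and main results}

\begin{defin}[Separated solution]
A separated solution driven by $M$ is a function $u\in C^0([0,T];V_1^*)\cap C^0((0,T]\times\overline D)$ such that $|u|<1$ on $(0,T]\times\overline D$, $\beta(u)\in L^1((0,T)\times D)$, and
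\[
 u(t)+\int_0^t\Delta^2u\,ds-\int_0^t\Delta\big(\beta(u)+\pi(u)+g\big)\,ds=u_0+M(t)
\]
in the sense of distributions for every $t\in[0,T]$. A separated solution of \eqref{eq1}--\eqref{eq4} is an adapted process which has these properties almost surely, with $M=B\cdot W$.
\end{defin}

\begin{thm}[Pathwise well-posedness and separation]\label{thm1}
Assume \eqref{beta}--\eqref{data} and $p>2/\alpha-1$. For every $\alpha$-admissible $M$ there is a unique separated solution, and
\begin{equation}\label{sep}
 \frac1{1-\norm{u(t)}_\infty}\le K\Big(\frac1t+\norm M_i\Big)^K\qquad\forall\,t\in(0,T].
\end{equation}
The numbers $i$ and $K$ depend only on $N,T,\alpha,\beta,\pi,C_g,m_*$. Two solutions with the same $M$, $g$ and mean satisfy $\norm{u_1(t)-u_2(t)}_*\le e^{C_\pi^2t/4}\norm{u_1(0)-u_2(0)}_*$.
\end{thm}

\begin{thm}[Additive noise]\label{thm2}
Assume \eqref{beta}--\eqref{data} and $p>2/\alpha-1$. Let $B$ be progressively measurable, with $|B|_\alpha$ bounded on $\Omega\times[0,T]$. Then \eqref{eq1}--\eqref{eq4} has a unique separated solution, and
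\begin{equation}\label{mom}
 \E\sup_{0<t\le T}\Big(\frac{t^K}{1-\norm{u(t)}_\infty}\Big)^r<\infty\qquad\forall\,r\in[1,\infty).
\end{equation}
\end{thm}

\begin{thm}[Multiplicative noise]\label{thm3}
Assume \eqref{beta}--\eqref{data} and $p>2/\alpha-1$. Let $u_0\in C^0(\overline D)$ with $\norm{u_0}_\infty<1$ almost surely. Let $B=B(u)$ satisfy $|B(0)|_\alpha<\infty$ and
\[
 |B(y_1)-B(y_2)|_\alpha\le C_B\norm{y_1-y_2}_\infty\qquad\forall\,y_1,y_2\in C^0(\overline D).
\]
Then \eqref{eq1}--\eqref{eq4} has a unique separated solution continuous on $[0,T]\times\overline D$, and \eqref{mom} holds.
\end{thm}

\begin{thm}[Hitting of the pure phases]\label{thm4}
Assume \eqref{beta}--\eqref{data} and $0<p<2/\alpha-1$. Let $B=B_\alpha$, and let $u_0$ be deterministic with $\Delta u_0\in L^\infty(\R^N)$ and $\norm{u_0}_\infty<1$. Then, for every $T>0$, with positive probability the maximal local solution has a lifetime $T_*\le T$ and $\sup_{t<T_*}\norm{u(t)}_\infty=1$.
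\end{thm}

\begin{rmk}
The critical exponent for $B_\alpha$ is therefore exactly $2/\alpha-1$. In particular:
\begin{center}
\begin{tabular}{lccc}
noise&$N$&$\alpha$&critical exponent\\\hline
space-time white&$2$&$1$&$1$\\
space-time white&$3$&$1/2$&$3$\\
derivative of space-time white&$1$&$1/2$&$3$
\end{tabular}
\end{center}
The last line agrees with \cite{Go}. For noise that is smooth in space we obtain separation for all $p>1$ and $N\le3$, but we do not prove that $1$ is critical for such noise. We also leave open the case $p=2/\alpha-1$, and the separation results do not cover the logarithmic potential.
\end{rmk}

\section{Well-posedness with additive noise}\label{s:add}

This section proves Theorems~\ref{thm1} and~\ref{thm2}. Most of it concerns the equation
\begin{equation}\label{eqf}
 du=\Delta(-\Delta u+\xi+f)\,dt+dM,\qquad\xi=\beta(u),\qquad|u_D|\le m_*,
\end{equation}
where $f$ is a given function with $|f|\le C_g+\sup|\pi|$. We always take $i\ge10/\alpha$.

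\subsection{The linear problem}\label{ss:lin}

Fix $t_1\ge0$ and let $Z$ solve $dZ+\Delta^2Z\,dt=dM$ with $Z(t_1)=0$, that is,
\[
 Z(t)=e^{-(t-t_1)\Delta^2}M_{t_1t}+\int_{t_1}^t\Delta^2e^{-(t-s)\Delta^2}M_{st}\,ds.
\]
The bound $\norm{e^{-t\Delta^2}S_ly}_\infty\lesssim e^{-c2^{4l}t}\norm{S_ly}_\infty$ gives
\begin{equation}\label{Z}
 \norm{S_lZ_{st}}_\infty\lesssim\norm M_i\,2^{l(2-\alpha+1/i)}\min\{2^{-4l},|t-s|\}^{1/2-1/i}.
\end{equation}
Hence $Z$ is continuous and
\begin{equation}\label{Zsup}
 \norm{Z(t)}_\infty\lesssim\norm M_i\,(t-t_1)^{(\alpha-5/i)/4}.
\end{equation}
As in \cite{DD}, we use $z=u-Z$, which solves $\partial_tz+\Delta^2z=\Delta(\xi+f)$. The operator $\Delta e^{-t\Delta^2}$ has norm $O(t^{-1/2})$ on $L^\infty$. The contraction principle therefore gives, for a continuous datum with values in $(-1,1)$, a unique local continuous solution, both for given $f$ and for $f=\pi(u)+g$. It can be continued as long as $\norm u_\infty$ stays away from $1$.

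If $|\xi|\le2n$ with $n\ge1$, Duhamel's formula gives
\begin{equation}\label{z0}
 \norm{S_lz(t)}_\infty\lesssim e^{-c2^{4l}(t-t_1)}\norm{S_lu(t_1)}_\infty+n2^{-2l}.
\end{equation}
On any interval where the right-hand side is $O(n2^{-2l})$, the equation and summation in $l$ yield
\begin{equation}\label{z1}
\begin{gathered}
 \norm{S_lz_{st}}_\infty\lesssim n\min\{2^{-2l},2^{2l}|t-s|\},\qquad\norm{z_{st}}_\infty\lesssim n|t-s|^{1/2},\\
 |z(t,x+y)+z(t,x-y)-2z(t,x)|\lesssim n|y|^2\big(1+\big|\log|y|\big|\big).
\end{gathered}
\end{equation}

Finally, if $|Z|\le(1-m_*)/2$, then $\xi(z-u_D)\ge c|\xi|-C$. This is the usual consequence of the mass constraint, see \cite{MZ}. Testing the equation for $z$ by $-\Delta^{-1}(z-u_D)$, we obtain
\begin{equation}\label{L1}
 \int_{t_1}^{t_2}\!\!\int_D|\xi|\le C\qquad\text{if }|Z|\le(1-m_*)/2\text{ on }[t_1,t_2].
\end{equation}

\subsection{The main estimate and the choice of scales}

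\begin{prop}\label{prop}
Let $p>2/\alpha-1$. There are $i$ and $K$ such that every solution $u\in C^0([0,T']\times\overline D)$ of \eqref{eqf} with $|u|<1$ and $T'\le T$ satisfies
\[
 \norm{\xi(t)}_\infty\le K(t^{-1}+\norm M_i)^K\qquad\forall\,t\in(0,T'].
\]
\end{prop}

The proof ends in Subsection~\ref{ss:end}. We may suppose that $M$ and $f$ have been mollified in space. Indeed, mollification does not increase their norms. It changes $Z$ and $\int\Delta e^{-(t-s)\Delta^2}f\,ds$ by uniformly small amounts, so the corresponding solutions exist on $[0,T']$ and converge uniformly to $u$. For mollified data, parabolic regularity shows that, away from the initial time, $\nabla u$ is continuous and $u\in L^2(H^3)$. This justifies the computations below.

Since $p>2/\alpha-1\ge1$, we have
\[
 q:=1+\frac1p\in(1,2),\qquad\nu:=\frac{\alpha q}2-\frac1p\in\Big(0,1-\frac q2\Big].
\]
Given a large number $\Lambda$, set $\vt=\Lambda^{-\nu/2}$ and, for $k=0,\dots,J+1$,
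\begin{gather*}
 m_k=\Lambda\theta^{-k},\qquad L_k=\vt^{-1}\Lambda^{1/p}\theta^k,\qquad\delta_k=m_k^{-1/p},\qquad\rho_k=m_k^{-q/2},\\
 \tau_k=\vt L_k^2\rho_k^2,\qquad\eps_k=\rho_k/L_k=\eps_0\,\theta^{-k(1-q/2)}.
\end{gather*}
The number $\theta<1$ is defined by $\eps_J=1$. The integer $J$ is fixed, independently of $\Lambda$, so large that
\begin{equation}\label{theta}
 \theta\ge\vt^{1/288}.
\end{equation}
This is possible because $\eps_0$ is a negative power of $\Lambda$ which does not depend on $J$.

At step $k$, the size of $\xi$ will be $m_k$ on cylinders of radius $L_k$ and duration $\tau_k$. The corresponding distance from the pure phases is $\delta_k$, and $\rho_k$ is the length at which $\Delta u$ and $\xi$ balance. We record that
\begin{equation}\label{rel}
 m_k\rho_k^2=\delta_k,\quad m_k\tau_k=\vt L_k^2\delta_k,\quad\rho_k^\alpha\le\vt^2\delta_k,\quad m_k\delta_k\ge\vt^{-2},\quad m_0\tau_0=L_0.
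\end{equation}
Put $n=m_J\theta^{-2/q}$. All these quantities are fixed powers of $\Lambda$, so each large $n$ determines them. In particular $\tau_0=\Lambda^{q-2+\nu/2}=n^{-c_0}$ with $c_0>0$.

We claim that, for some $i$, no solution satisfies
\begin{equation}\label{bad}
 n\ge i,\quad\norm M_i\le n^{1/i},\quad\norm{\xi(t_0)}_\infty=n,\quad|\xi|\le2n\ \text{ on }[t_0-2\tau_0,t_0]\subset[0,T'].
\end{equation}
This implies the proposition by a doubling argument, as in \cite{PQS}. Indeed, suppose that $n=\norm{\xi(t)}_\infty\ge\max\{i,\norm M_i^i\}$ and $t>\sum_{l\ge0}2(2^ln)^{-c_0}$. Applying the claim repeatedly, we find times in $[0,t]$ at which $\norm\xi_\infty\ge2^ln$, for every $l$. This contradicts the continuity of $\xi$.

Suppose then that for each large $i$ there is a solution satisfying \eqref{bad}, so that $\Lambda\to\infty$ as $i\to\infty$. We write
\[
 a\preceq b\qquad\text{if }a\le\Lambda^{o(1)}b\ \text{ as }i\to\infty,
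\]
uniformly in all other variables. Thus constants, $\log\Lambda$, $\norm M_i$ and $\Lambda^{C/i}$ are all $\preceq1$. A term with a factor $\vt^c$, $c>0$, can still be absorbed into the left-hand side. Since $J$ is fixed, the relation $\preceq$ will be composed only finitely many times.

Take $t_1=t_0-2\tau_0$ in Subsection~\ref{ss:lin}, and set $I_k=[t_0-\tau_k,t_0]$. Since $\tau_0^{-1/2}\le n$, the bounds \eqref{z1} hold on $I_0$. With $P_k=\sum_{2^l\le1/\rho_k}S_l$, define
\[
 v_k=z+P_kZ,\qquad\mu_k=-\Delta v_k+\xi+f,\qquad X_k(t)=\int_{t_0-\tau_k}^t\mu_k\,ds,\qquad F_k=\nabla\Delta^{-1}P_kM.
\]
By the equation and \eqref{Z},
\begin{equation}\label{dec}
 (v_k)_{st}=\dv(\nabla X_k+F_k)_{st},\quad|u-v_k|\preceq\rho_k^\alpha,\quad|(F_k)_{st}|\preceq\rho_k^{\alpha-1}|t-s|^{1/2-1/i}.
\end{equation}
By \eqref{rel},
\begin{equation}\label{Fsmall}
 \rho_k^{\alpha-1}\tau_k^{1/2}\le\vt\,m_k\tau_k/L_k.
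\end{equation}
We shall prove by induction on $k\le J+1$ that, for all $y\in\R^N$ and $s,t\in I_k$,
\begin{equation}\label{Pk}
 \fint_{I_k}\fint_{B_{L_k}(y)}|\xi|\preceq m_k,\qquad
 \fint_{B_{L_k}(y)}\Big(|(X_k)_{st}|^2+L_k^2|\nabla(X_k)_{st}|^2\Big)\preceq(m_k\tau_k)^2.
\end{equation}

Let $k=0$. Since $L_0\ge1$, by periodicity it suffices to estimate integrals over $D$. By \eqref{Zsup}, the bound \eqref{L1} holds on $[t_1,t_0]$ for large $i$. As $m_0\tau_0=L_0\ge1$, this gives the first inequality, and it also bounds the mean of $(X_0)_{st}$. Moreover, \eqref{dec} and \eqref{Fsmall} give $\norm{\nabla(X_0)_{st}}_{L^2(D)}\preceq1$. The second inequality follows from Poincar\'e's inequality.

\subsection{The rescaled problem}

Assume \eqref{Pk} for some $k\le J$. Divide lengths by $L_k$ and map $I_k$ onto $[0,1]$. Divide $u,v_k$ by $\delta_k$, divide $\mu_k,\xi,f$ by $m_k$, divide $X_k$ by $m_k\tau_k$, and divide $F_k$ by $m_k\tau_k/L_k$. Until the end of Subsection~\ref{ss:third} we use the same letters, without the index $k$, for the rescaled functions. We subtract from $F$ its value at time $0$.

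Let $R=1/\delta_k$, $d(r)=R-|r|$ and $\gamma(r)=\beta(\delta_kr)/m_k$. Then $R\to\infty$, and
\begin{equation}\label{gam}
 0\le\gamma'\lesssim d^{-p-1},\qquad|\gamma|\lesssim d^{-p},\qquad|\gamma|\gtrsim d^{-p}\ \text{ where }d\le R/2.
\end{equation}
With $\eps=\eps_k\le1$, the rescaled system is
\begin{equation}\label{resc}
 \partial_tX=\mu=-\eps^2\Delta v+\xi+f,\qquad\xi=\gamma(u),\qquad v_{st}=\vt\dv(\nabla X+F)_{st}.
\end{equation}
Set $e=u-v$. By \eqref{rel} and \eqref{dec}--\eqref{Pk}, uniformly in $y$,
\begin{gather}
 |e|+R|f|\preceq\vt^2,\qquad|F_{st}|\preceq\vt|t-s|^{1/2-1/i},\label{H1}\\
 \int_0^1\!\!\int_{B_1(y)}|\xi|\preceq1,\qquad\sup_t\norm{X(t)}_{H^1(B_1(y))}\preceq1.\label{H2}
\end{gather}
We also have the crude bound
\begin{equation}\label{H3}
 \norm{X_{st}}_{W^{1,\infty}}\le\Lambda^C|t-s|^{3/4}.
\end{equation}
Indeed, in the original variables $(X_k)_{st}=\Delta^{-1}z_{st}+\int_s^t\big((\xi+f)_D-\Delta P_kZ\big)$, and \eqref{z1} and \eqref{Z} apply.

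The induction step rests on the following lemma, proved in the next three subsections.

\begin{lem}\label{key}
Uniformly in $y$, we have
\begin{gather}
 \norm{X_{st}}_{H^1(B_1(y))}\preceq|t-s|+\vt^{1/72}\qquad\forall\,s,t\in[3/4,1],\label{C1}\\
 \fint_{1-\theta^{2+q}}^1\fint_{B_\theta(y)}|\xi|\preceq\theta^{-1}.\label{C2}
\end{gather}
\end{lem}

A bar will denote the time average over $[0,1]$. We set $\hat v=v-\bar v$ and $\hat X(t)=X(t)-t\bar\mu$. Since $\bar\mu=X(1)$, the norms of $\bar\mu$ in $H^1$ and in $L^6$ are $\preceq1$ on every unit ball. We write $B_r=B_r(y)$. Estimates which are uniform in $y$ pass from $B_1$ to $B_3$ by covering.

\subsection{The first estimate}

We start with a dyadic bound for Young-type integrals. For a path $\sa$ on $[0,1]$ with values in a Hilbert space, set
\[
 [\sa]=\sup_t\norm{\sa(t)}+\sup_{h_0\le h\le1}\Big(\frac1h\int_0^{1-h}\norm{\sa_{t,t+h}}^2dt\Big)^{1/2},\qquad h_0=\vt^{12}\Lambda^{-24C'},
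\]
where $C'$ is a fixed constant larger than the one in \eqref{H3}.

\begin{lem}\label{young}
Let $\sa$ be absolutely continuous, and let $\norm\sa_{C^{3/4}},\norm\sbb_{C^{1/3}}\le\Lambda^{C'}$. For $[s_1,s_2]\subset[0,1]$ put
\[
 Y_h=\frac1h\int_{s_1}^{s_2-h}\langle\sa_{t,t+h},\sbb(t)\rangle\,dt,\qquad Y_0=\int_{s_1}^{s_2}\langle\sa',\sbb\rangle\,dt,
\]
with $Y_h=0$ if $h\ge s_2-s_1$. Then $|Y_h|\preceq[\sa][\sbb]+\vt$ for all $h\in[0,1]$.
\end{lem}

\begin{proof}
If $2h\le s_2-s_1$, then
\[
 2h(Y_h-Y_{2h})=\Big(\int_{s_1}^{s_1+h}+\int_{s_2-2h}^{s_2-h}\Big)\langle\sa_{t,t+h},\sbb(t)\rangle\,dt+\int_{s_1+h}^{s_2-h}\langle\sa_{t,t+h},\sbb_{t-h,t}\rangle\,dt.
\]
Otherwise $Y_{2h}=0$, and $Y_h$ involves an interval of length at most $h$. In both cases $|Y_h-Y_{2h}|\lesssim[\sa][\sbb]$ for $h\ge h_0$, and $|Y_h-Y_{2h}|\lesssim\Lambda^{2C'}h^{1/12}$ for all $h$. There are $O(\log\Lambda)$ dyadic scales above $h_0$, and those below contribute $O(\vt)$. Finally, $Y_h\to Y_0$ as $h\to0$.
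\end{proof}

Let $\varphi$ be the translate by $y$ of a fixed smooth function, with $\mathbf 1_{B_1}\le\varphi\le\mathbf 1_{B_2}$. Let $\hat\gamma$ be a primitive of $\gamma$, and define
\begin{align*}
 \Phi(s,t)&=\frac12\int\varphi|\nabla X_{st}|^2,\\
 \Gamma(s,t)&=\frac1\vt\int\varphi\Big(\frac{\eps^2}2|\nabla v_{st}|^2+\hat\gamma(u(t))-\hat\gamma(u(s))-\xi(s)u_{st}\Big)\ge0,\\
 E(t)&=\frac1\vt\int\varphi\Big(\frac{\eps^2}2|\nabla v(t)|^2+\hat\gamma(u(t))\Big)+\frac{\eps^2}\vt\int v(t)\nabla\bar v\cdot\nabla\varphi+\int\bar\mu\nabla\varphi\cdot\nabla X(t).
\end{align*}
We compute $\int\varphi\mu(s)v_{st}$ twice, once from the first and once from the last equation in \eqref{resc}. For almost every $s$ and every $t$, this gives the identity
\begin{equation}\label{evi}
 \partial_s\Phi(s,t)+\Gamma(s,t)=E(t)-E(s)+\cR(s,t),
\end{equation}
where
\begin{align*}
 \cR(s,t)&=\int\partial_s\hat X(s)\nabla\varphi\cdot\nabla X_{st}+\int\partial_s\nabla(\varphi X(s))\cdot F_{st}+\cR_0(s,t),\\
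 \cR_0(s,t)&=\frac{\eps^2}\vt\int v_{st}\nabla\hat v(s)\cdot\nabla\varphi+\frac1\vt\int\varphi\big(f(s)v_{st}-\xi(s)e_{st}\big).
\end{align*}
Introduce the quantities, finite by periodicity,
\[
 A=1+\sup_y\Big([\nabla X]^2_{L^2(B_1)}+\int_0^1\!\!\int_0^1\Gamma\Big),\qquad\Xi=\sup_y\,[\hat X]_{L^2(B_2)},\qquad\eta=\Xi A^{1/2}+\vt^{1/4}A.
\]

We first bound $\cR_0$. The function $\zeta(t)=\eps\vt^{-1/2}\norm{\nabla\hat v(t)}_{L^2(B_3)}$ satisfies $\int_0^1\zeta^2\lesssim A$. By \eqref{resc}--\eqref{H2}, $\hat v(t)$ is $\vt$ times the divergence of a field whose norm in $L^2(B_3)$ is $\preceq1$. Integration by parts with a cutoff gives
\[
 \norm{\hat v}^2_{L^2(B_2)}\preceq\vt\norm{\nabla\hat v}_{L^2(B_3)}+\vt^2,\qquad\text{hence}\qquad\eps\vt^{-1/2}\norm{\hat v}_{L^2(B_2)}\preceq\vt^{1/4}(1+\zeta).
\]
Using also \eqref{H1}, \eqref{H2} and $|v|\le2R$, we find
\[
 |\cR_0(s,t)|\preceq\omega(s)+\omega(t),\qquad\omega=\vt^{1/4}\big(1+\zeta^2+\norm\xi_{L^1(B_2)}\big),\qquad\int_0^1\omega\preceq\eta.
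\]

The other two terms of $\cR$ have the form $\langle\sa'(s),\sbb_{st}\rangle$ in $L^2(B_2)$. The pair $(\sa,\sbb)$ is $(\hat X\nabla\varphi,\nabla X)$ in the first and $(\nabla(\varphi X),F)$ in the second. Since $[F]\preceq\vt$, in both cases $[\sa][\sbb]\preceq\eta$. Lemma~\ref{young} now gives, whenever all the times involved lie in $[0,1]$,
\begin{gather}
 \Big|\int_{s_1}^{s_2}\cR(s,t)\,ds\Big|\preceq\eta+\omega(t),\label{R1}\\
 \Big|\frac1h\int_0^{1-h}\!\!\int_t^{t+h}\cR(s,t)\,ds\,dt\Big|\preceq\eta,\label{R2}\\
 \Big|\int_{s_1}^{s_2}\big(\cR(s,s+h)+\cR(s+h,s)\big)\,ds\Big|\preceq\eta.\label{R3}
\end{gather}
In \eqref{R2}, the contribution of $\langle\sa'(s),\sbb_{st}\rangle$ equals $Y_h$ on $[0,1]$ minus $\fint_0^h\int_r^{1-h+r}\langle\sa',\sbb\rangle\,ds\,dr$. For \eqref{R3}, the lemma is also applied to the time translates of $\sa$ and $\sbb$.

Integrate \eqref{evi} over $s\in[0,1]$. By \eqref{H2} and \eqref{R1},
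\[
 \int_0^1\Gamma(s,t)\,ds+\bar E-E(t)\preceq1+\eta+\omega(t).
\]
This bounds both $\iint\Gamma$ and $\int(\bar E-E)_+$. Since $E-\bar E$ has zero average,
\begin{equation}\label{E}
 \int_0^1\!\!\int_0^1\Gamma+\int_0^1|E-\bar E|\preceq1+\eta.
\end{equation}
Integrating \eqref{evi} over $s\in[t,t+h]$ instead, we get
\begin{equation}\label{fw}
 \Phi(t,t+h)\le\int_0^h\big(E(t)-E(t+r)\big)\,dr+\int_t^{t+h}\cR(s,t)\,ds.
\end{equation}
By \eqref{R2} and \eqref{E}, it follows that $h^{-1}\int_0^{1-h}\Phi(t,t+h)\,dt\preceq1+\eta$. Therefore
\begin{equation}\label{A}
 A\preceq1+\Xi A^{1/2}+\vt^{1/4}A.
\end{equation}

It remains to estimate $\Xi$. We have $\partial_t\hat X=\xi-\bar\xi-\eps^2\Delta\hat v+f-\bar f$, and $L^1(B_3)\subset H^{-2}(B_3)$ because $N\le3$. Hence
\begin{equation}\label{V}
 \mathcal V:=\sup_y\int_0^1\norm{\partial_t\hat X}_{H^{-2}(B_3)}\,dt\preceq\sup_y\int_0^1\!\!\int_{B_1}|\xi-\bar\xi|+(\vt A)^{1/2}.
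\end{equation}
Since $\hat X(0)=0$, we have $[\hat X]_{H^{-2}(B_3)}\le2\mathcal V$. Mollifying at a scale $\kappa<1$, we obtain
\begin{equation}\label{Xi}
 \Xi\preceq\kappa^{-2}\mathcal V+\kappa A^{1/2}.
\end{equation}
By \eqref{H2}, $\mathcal V\preceq1+(\vt A)^{1/2}$. With $\kappa=\vt^{1/6}$, \eqref{A} becomes $A\preceq\vt^{-1/3}A^{1/2}+\vt^{1/6}A$. We conclude that
\begin{equation}\label{first}
 \vt A\preceq\vt^{1/3}.
\end{equation}

\subsection{The second estimate}

We now show that $\xi$ is almost independent of time. Set
\[
 Y=\int_0^1|\xi|\,dt,\qquad G=\int_0^1(\xi-\gamma(\bar u))(u-\bar u)\,dt.
\]
The function $G$ is the average over $s$ and $t$ of $\hat\gamma(u(t))-\hat\gamma(u(s))-\xi(s)u_{st}$. So \eqref{first} gives $\int_{B_1}G\preceq\vt^{1/3}$. For $\lambda\in[\vt,64]$, define
\[
 \Sigma_\lambda=\{x:d(\bar u(x))<\lambda\},\qquad\Theta(\lambda)=\sup_y\int_{B_1\cap\Sigma_\lambda}Y\preceq1.
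\]
Since $d$ is concave, at each point of $\Sigma_\lambda$ we have $d(u)<2\lambda$ for at least half of the times. Hence $Y\gtrsim\lambda^{-p}$ on $\Sigma_\lambda$, and
\begin{equation}\label{meas}
 |B_1\cap\Sigma_\lambda|\lesssim\lambda^p\Theta(\lambda).
\end{equation}

Let $\lambda\le16$. Take an odd nondecreasing Lipschitz function $\chi$ which vanishes on $[0,R-3\lambda]$ and equals $1$ on $[R-2\lambda,\infty)$. Let $\hat\chi$ be its primitive with $\hat\chi(0)=0$. For large $i$ we have $|\bar u-\bar v|\le\lambda$. Thus $\chi(\bar v)$ and $\hat\chi(\bar v)$ vanish outside $\Sigma_{4\lambda}$, we have $0\le\hat\chi(\bar v)\le4\lambda$, and $|\chi(\bar v)|=1$ on $\Sigma_\lambda$. Where $\chi(\bar v)\xi<0$, the functions $u$ and $\bar u$ have opposite signs and $|\bar u|\ge1$, so that $|\xi|\le(\xi-\gamma(\bar u))(u-\bar u)$. Consequently
\[
 |\chi(\bar v)|\,Y\le\chi(\bar v)\bar\xi+2G.
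\]
Test the equation $\bar\xi=\bar\mu-\bar f+\eps^2\Delta\bar v$ by $\varphi\chi(\bar v)$, and use $\int\varphi\chi(\bar v)\Delta\bar v\le\int\hat\chi(\bar v)\Delta\varphi$. We get
\[
 \int_{B_1\cap\Sigma_\lambda}Y\lesssim\int_{B_2\cap\Sigma_{4\lambda}}(1+|\bar\mu|)+\int_{B_2}G.
\]
By \eqref{meas} and the $L^6$ bound on $\bar\mu$, this yields $\Theta(\lambda)\preceq(\lambda^p\Theta(4\lambda))^{5/6}+\vt^{1/3}$. We apply this inequality three times. Since $\frac56+\frac{25}{36}+\frac{125}{216}>2$,
\begin{equation}\label{tail}
 \Theta(\lambda)\preceq\lambda^{2p}+\vt^{1/6},\qquad\lambda\in[\vt,1].
\end{equation}

Outside $\Sigma_\lambda$ we use monotonicity. For $0<\sigma\le\lambda/2$, separating the cases $|u-\bar u|\le\sigma$ and $|u-\bar u|>\sigma$ gives
\begin{equation}\label{good}
 \int_0^1|\xi-\gamma(\bar u)|\,dt\lesssim\lambda^{-p-1}\sigma+G/\sigma\qquad\text{outside }\Sigma_\lambda.
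\end{equation}
Choose $\sigma=\vt^{1/6}$ and $\lambda^{p+1}=\vt^{1/12}$. Since $2p\ge p+1$, \eqref{tail} and \eqref{good} imply
\begin{equation}\label{second}
 \int_0^1\!\!\int_{B_1}|\xi-\bar\xi|\preceq\vt^{1/12}.
\end{equation}
Now choose $\lambda=\theta^{1/p}$ and $\sigma=\lambda/2$. Outside $\Sigma_\lambda$ we have $Y\lesssim(1+G)/\theta$. By \eqref{tail} and \eqref{second}, the left-hand side of \eqref{C2} is
\[
 \preceq\theta^{-1}+\theta^{-4}\vt^{1/3}+\theta^{-3}(\theta^2+\vt^{1/6})+\theta^{-7}\vt^{1/12}.
\]
In view of \eqref{theta}, this proves \eqref{C2}.

\subsection{The third estimate}\label{ss:third}

By \eqref{V}, \eqref{first} and \eqref{second}, we now have $\mathcal V\preceq\vt^{1/12}$. Taking $\kappa=\vt^{1/36}$ in \eqref{Xi} gives $\Xi\preceq\vt^{1/36}A^{1/2}$. Then \eqref{A} and \eqref{E} improve to
\begin{equation}\label{third}
 A\preceq1,\qquad\Xi+\eta\preceq\vt^{1/36},\qquad\int_0^1|E-\bar E|\preceq1.
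\end{equation}
Let $h\le1/4$, and let $\psi$ be a smooth probability density supported in $(0,1/2)$. Multiply \eqref{fw} by $\psi(t)$ and integrate. The terms containing $E$ become
\[
 \int_0^h\!\!\int_0^1\big(\psi(t)-\psi(t-r)\big)\big(E(t)-\bar E\big)\,dt\,dr\preceq h^2.
\]
By \eqref{R1}, there is therefore $t\in(0,1/2)$ with $\Phi(t,t+h)\preceq h^2+\vt^{1/36}$. Since $\Phi$ is symmetric, \eqref{evi} also gives
\[
 \frac d{ds}\Phi(s,s+h)\le\cR(s,s+h)+\cR(s+h,s).
\]
By \eqref{R3}, we obtain $\Phi(s,s+h)\preceq h^2+\vt^{1/36}$ for all $s\in[1/2,1-h]$. This is the gradient bound in \eqref{C1}. The $L^2$ bound follows from $X_{st}=(t-s)\bar\mu+\hat X_{st}$ and \eqref{third}. Lemma~\ref{key} is proved.

\subsection{Conclusion of the iteration}\label{ss:end}

The interval $I_{k+1}$ corresponds to $[1-h,1]$ with $h=\theta^{2+q}$, and $h\ge\vt^{1/72}$ by \eqref{theta}. Thus \eqref{C2} is the first inequality in \eqref{Pk} at level $k+1$. By \eqref{C1} and the embedding $H^1\subset L^6$,
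\[
 \fint_{B_\theta}\big(|X_{st}|^2+\theta^2|\nabla X_{st}|^2\big)\preceq\theta^{-1}h^2\le(h/\theta)^2,\qquad s,t\in[1-h,1].
\]
In the original variables, to which we now return, this is the second inequality at level $k+1$, with $X_k$ in place of $X_{k+1}$. The difference is
\[
 Q:=(X_{k+1}-X_k)_{st}=\Delta^{-1}(P_{k+1}-P_k)(Z-M)_{st}.
\]
It contains only frequencies $\gtrsim1/\rho_k\ge1/L_k$. By \eqref{Z}, \eqref{rel} and \eqref{theta},
\[
 \norm Q_\infty+L_k\norm{\nabla Q}_\infty\preceq L_k\big(\rho_k^{1+\alpha}+\rho_{k+1}^{\alpha-1}\tau_k^{1/2}\big)\lesssim\frac{L_k^2\rho_k^\alpha}\theta\le\frac\vt\theta\,m_k\tau_k\le m_{k+1}\tau_{k+1}.
\]
The induction is complete.

Set $r=L_{J+1}$. Since $\eps_J=1$, we have
\[
 r=n^{-q/2},\qquad r^\alpha\le nr^2=n^{-1/p},\qquad\tau_{J+1}=\vt\theta^{q-2}r^4\le r^4.
\]
Choose $x_0$ with $|\xi(t_0,x_0)|=n$. We treat the case $u(t_0,x_0)>0$; the other is symmetric. Then $1-u(t_0,x_0)\lesssim n^{-1/p}$. By \eqref{Z}, the oscillation of $Z$ on $I_{J+1}\times B_r(x_0)$ is $\preceq r^\alpha$. Together with \eqref{z1}, this gives
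\[
 \big(1-u(t,x_0+y)\big)+\big(1-u(t,x_0-y)\big)\preceq n^{-1/p},\qquad t\in I_{J+1},\ |y|\le r.
\]
Both terms on the left are positive. Hence $n\preceq\xi$ on the whole cylinder, and \eqref{Pk} yields
\[
 n\preceq m_{J+1}=n\,\theta^{2/q-1}.
\]
This is impossible, because $q<2$ and $\theta$ is a fixed negative power of $\Lambda$. Proposition~\ref{prop} is proved.

\subsection{Continuous dependence and the passage to the limit}

Let $y$ be the difference of two separated solutions with the same $M$, $g$ and mean. On $[s,T]$ with $s>0$, the function $\partial_ty+\Delta^2y$ is the Laplacian of a bounded function, so $y\in L^2(s,T;H^2(D))$. By monotonicity of $\beta$,
\[
 \frac12\frac d{dt}\norm y_*^2+\norm{\nabla y}_{L^2}^2\le C_\pi\norm y_{L^2}^2\le\norm{\nabla y}_{L^2}^2+\frac{C_\pi^2}4\norm y_*^2.
\]
Gronwall's lemma and the limit $s\to0$ give continuous dependence and uniqueness.

For existence, let $u_0^k=e^{\Delta/k}u_0$. These functions are continuous, take values in $(-1,1)$, and have the same mean as $u_0$. By Proposition~\ref{prop} with $f=\pi(u^k)+g$, the local solutions $u^k$ are global and satisfy \eqref{sep}, after enlarging $K$. They form a Cauchy sequence in $C^0([0,T];V_1^*)$. By \eqref{sep} and \eqref{z0}--\eqref{z1}, they are equicontinuous on $[s,T]\times\overline D$ for every $s>0$. The limit $u$ therefore satisfies \eqref{sep} and solves the equation between any two positive times. By \eqref{Zsup}, \eqref{L1} and Fatou's lemma, $\beta(u)$ is integrable near $t=0$. So the equation also holds from time $0$, and Theorem~\ref{thm1} follows.

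Now let $M=B\cdot W$ and $r\ge2$. The inequalities of Bernstein and of Burkholder-Davis-Gundy give
\[
 \E\norm{S_lM_{st}}_\infty^r\lesssim2^{lN}\,\E\norm{S_lM_{st}}_{L^r(D)}^r\lesssim2^{lN+lr(2-\alpha)}|t-s|^{r/2}\sup_{t'}\E|B(t')|_\alpha^r.
\]
By Kolmogorov's criterion and summation in $l$,
\begin{equation}\label{BDG}
 \E\norm{B\cdot W}_i^r\lesssim\sup_t\E|B(t)|_\alpha^r\qquad\text{for }r>Ni.
\end{equation}
Thus $M$ is almost surely $\alpha$-admissible, and Theorem~\ref{thm1} applies to almost every path. The solution is adapted, since it is obtained from Picard iterations and limits. Finally, \eqref{sep} and \eqref{BDG} give \eqref{mom}. This proves Theorem~\ref{thm2}.

\section{Well-posedness with multiplicative noise}\label{s:mult}

We prove Theorem~\ref{thm3}. Compose $\beta$ and $\pi$ with the projection onto $[-1+1/k,1-1/k]$. By \eqref{Zsup} and \eqref{BDG}, for large $r$ and small $t$ the mild form of the truncated equation defines a contraction on the adapted processes in $L^r(\Omega;C^0([0,t]\times\overline D))$. The admissible $t$ does not depend on the initial datum. Hence the truncated equation has a unique solution $u^k$ on $[0,T]$.

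Let $T_k$ be the first time at which $\norm{u^k}_\infty\ge1-1/k$, with $T_k=T$ if there is none. By local uniqueness, the processes $u^k$ agree up to these times. They define a solution $u$ on $[0,T_*)$, where $T_*=\lim T_k>0$.

Since $|u|<1$, the process $\mathbf 1_{[0,T_*)}|B(u)|_\alpha$ is bounded. So \eqref{BDG} applies to $M=(\mathbf 1_{[0,T_*)}B(u))\cdot W$. Proposition~\ref{prop} gives \eqref{sep} on each interval $(0,T_k]$, with a right-hand side independent of $k$. Therefore, almost surely, $T_k=T$ for all large $k$. This gives existence and \eqref{mom}. Uniqueness follows from uniqueness for the truncated equations.

\section{Hitting of the pure phases}\label{s:hit}

We prove Theorem~\ref{thm4}. As in \cite{MP}, we follow the solution through a sequence of levels approaching the singularity. In place of comparison, we use the fact that at each level the noise has many chances to overcome the drift.

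\subsection{The Gaussian estimate}

Let $Z$ be the stochastic convolution with $t_1=0$. Write $Z(s+t)-Z(s)=t^{\alpha/4}(G_t(s)+N_t(s))$, where
\[
 G_t(s)=\frac{e^{-t\Delta^2/2}Z(s+t/2)-Z(s)}{t^{\alpha/4}},\qquad N_t(s)=\frac1{t^{\alpha/4}}\int_{s+t/2}^{s+t}e^{-(s+t-r)\Delta^2}B_\alpha\,dW_r.
\]
In the product cosine basis $(e_j)$, the operator $\Delta^2$ has eigenvalues $\lambda_j\asymp|j|^4$, and $B_\alpha$ has eigenvalues $b_j$ with $b_j^2\asymp|j|^{4-N-2\alpha}$. Since $\cos^2a+\cos^22a$ is bounded below, $\sum_{j\in[k,4k]^N}e_j(x)^2\gtrsim k^N$ uniformly in $x$. Hence, for small $t$, the variance of $N_t(s,x)$ is bounded above and below by positive constants.

For $t'\le t$, the It\^o isometry gives
\begin{align*}
 (tt')^{\alpha/4}\,|\E\,G_t(s,x)G_{t'}(s,x)|&\lesssim\sum_jb_j^2\Big(\frac{(1-e^{-\lambda_jt})(1-e^{-\lambda_jt'})}{\lambda_j}+t'e^{-\lambda_jt/2}\Big)\\
 &\lesssim\sum_jb_j^2\min\{t',\lambda_j^{-1}\}\lesssim(t')^{\alpha/2}.
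\end{align*}
The covariance is therefore $O((t'/t)^{\alpha/4})$. When $t$ ranges over powers of $2$, the covariance matrix has bounded operator norm.

Fix $\eta\in(0,1)$ such that $(1-\eta)(2/\alpha-1)>p(1+\eta)$. For small $\delta$, let
\[
 \cT_\delta=\{t\in2^{\mathbb Z}:4\delta\le t^{\alpha/4}\le\delta^{1-\eta}\},\qquad K_\delta=\#\cT_\delta\asymp\log(1/\delta).
\]
Consider the Gaussian process $\sum_{t\in\cT_\delta}a_tG_t(s,x)$, indexed by the unit vectors $(a_t)$, by $x\in\overline D$, and by $s\in[0,T-\max\cT_\delta]$. Its variance is bounded. Its canonical metric is Lipschitz in $(a_t)$, and H\"older in $(s,x)$ with a constant polynomial in $1/\delta$. By Dudley's entropy bound, its expected supremum is $O(\sqrt{\log(1/\delta)})$. The Borell-TIS inequality says that the supremum exceeds its mean by $r$ with probability at most $e^{-r^2/(2\sigma^2)}$, where $\sigma^2$ is the maximal variance; see \cite{AT} for both results. So there are $c_1>0$ and $a_0\ge1$ such that
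\begin{equation}\label{gauss}
 \P\Big(\sup_{s,x}\sum_{t\in\cT_\delta}G_t(s,x)^2>a\log(1/\delta)\Big)\le\delta^{2c_1a}\qquad\forall\,a\ge a_0.
\end{equation}

\subsection{Conclusion of the proof}

Let $\delta_0<1-\norm{u_0}_\infty$ be small, and set
\[
 \delta_{k+1}=\delta_k^{1+\eta},\qquad s_0=T/2,\qquad s_{k+1}=s_k+\delta_k^{4(1-\eta)/\alpha}.
\]
If $\delta_0$ is small enough, then $s_k<T$ and $K_{\delta_k}\ge2$ for all $k$. Let $T_k$ be the first time at which $\norm u_\infty=1-\delta_k$. Put $A_k=\{T_k\le s_k\}$ and $p_k=\P(A_0\cap\dots\cap A_k)$. It suffices to show that $\inf_kp_k>0$.

Since $\Delta u_0$ is bounded, \eqref{z0}--\eqref{z1} give
\begin{equation}\label{zinc}
 \norm{z_{st}}_\infty\le C\delta_k^{-p}|t-s|^{1/2}\qquad\text{for }s,t\le T_k.
\end{equation}
If $A_0$ fails, then $|Z(T/2,0)|$ is bounded by a constant depending on $\delta_0$. As $Z(T/2,0)$ is a nondegenerate Gaussian variable, $p_0>0$.

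On $A_k$, choose an $\cF_{T_k}$-measurable point $x_k$ and sign $\varsigma$ with $\varsigma u(T_k,x_k)=1-\delta_k$. Evaluate $G_t$ and $N_t$ at $(T_k,x_k)$. By the choice of $\eta$, for $\delta_0$ small we have $C\delta_{k+1}^{-p}t^{1/2}\le t^{\alpha/4}/2$ for all $t\in\cT_{\delta_k}$. If $A_{k+1}$ fails, \eqref{zinc} then gives
\[
 1>\varsigma u(T_k+t,x_k)\ge1-\delta_k+t^{\alpha/4}\big(\varsigma(G_t+N_t)-\tfrac12\big).
\]
Thus $\varsigma(G_t+N_t)<1$ for every $t\in\cT_{\delta_k}$.

Call $t$ \emph{favourable} if $G_t^2\le2a\log(1/\delta_k)/K_{\delta_k}$. This threshold is $O(a)$. Outside the event in \eqref{gauss}, at least half of the elements of $\cT_{\delta_k}$ are favourable. Whether $t$ is favourable is known at time $T_k+t/2$, as are the variables $N_{t'}$ for all smaller dyadic $t'$. Given $\cF_{T_k+t/2}$, the variable $N_t$ is a centred Gaussian with variance bounded below. So at each favourable $t$, the event $\varsigma(G_t+N_t)\ge1$ has conditional probability at least $\kappa:=e^{-C_1a}$, with $C_1$ independent of $a$, $k$ and $\delta_0$. Examining the times in increasing order, we obtain
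\begin{equation}\label{rec}
 p_{k+1}\ge\big(1-(1-\kappa)^{K_{\delta_k}/2}\big)p_k-\delta_k^{2c_1a}.
\end{equation}

Now fix $\delta_0$ so small that also $2\delta_0^{\eta c_1}\le e^{-C_1}$. Then fix $a\ge a_0$ so large that $p_0\ge\delta_0^{c_1a}$. With these choices $\kappa\ge2\delta_k^{\eta c_1a}$ for all $k$. By \eqref{rec} we have $p_{k+1}\ge\kappa p_k-\delta_k^{2c_1a}$, and induction gives $p_k\ge\delta_k^{c_1a}>0$ for every $k$. Inserting this bound in \eqref{rec}, we find
\[
 \frac{p_{k+1}}{p_k}\ge1-(1-\kappa)^{K_{\delta_k}/2}-\delta_k^{c_1a}.
\]
The last two terms are summable in $k$, because $K_{\delta_k}$ grows geometrically. Hence $\inf_kp_k>0$, and Theorem~\ref{thm4} is proved.

\end{document}
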